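\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\discrep}{discrep}

\title{Identifiability of directed-cactus linear compartmental models}
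\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahmed et al.\ proved that a linear compartmental model on a directed cycle is generically locally identifiable exactly when it is leak-interlacing. We extend this classification to every directed cactus, that is, to any number of directed cycles of any lengths glued together in a tree-like way. The inputs, outputs, and leaks are arbitrary. The classification follows from a combinatorial formula, computable in polynomial time, for the dimension of a generic fiber of the coefficient map. For a single cycle, we also determine which individual parameters are identifiable, compute the identifiability degree, and characterize global identifiability.

\medskip\noindent
{\bf MSC Codes:} 93B30, 92C45, 34A55, 15A29, 05C50

\medskip\noindent
{\bf Keywords:} Linear compartmental model, structural identifiability, directed cactus, identifiability degree
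\end{abstract}
\maketitle

\section{Introduction}

A linear compartmental model describes material that moves along the edges of a directed graph at unknown rates. Material is supplied at the inputs, measured at the outputs, and lost at the leaks. The model is (generically locally) \emph{identifiable} if exact measurements determine generic rates up to finitely many choices.

Our starting point is a theorem of Ahmed et al.~\cite{Ahmed}, which extends work of Gerberding, Obatake, and Shiu~\cite{GOS}: \emph{a directed-cycle model is identifiable if and only if it is leak-interlacing.} This condition asks for an input or an output between consecutive leaks, and it excludes one family of ``exceptional'' models. The theorem suggests three questions.
\begin{itemize}
\item[({\bf Q1})] What replaces leak-interlacing when the graph has many cycles?
\item[({\bf Q2})] How many degrees of freedom remain in a model that is not identifiable?
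\item[({\bf Q3})] Which individual parameters of a cycle model are identifiable, and how many parameter vectors fit the same data?
\end{itemize}
Versions of ({\bf Q1}) and ({\bf Q3}) are raised in~\cite{Ahmed} and in the survey of Meshkat and Shiu~\cite{survey}. The number in ({\bf Q2}) is called the \emph{discrepancy} by Garcia Puente, Gross, Meshkat, and Shiu~\cite{GGMS}.

We answer ({\bf Q1}) and ({\bf Q2}) for all \emph{directed cacti}. These graphs are built by repeatedly attaching a directed cycle at a single vertex, so they have exactly one directed path from any vertex to any other.

\begin{theorem*}[Theorem~\ref{thm:main}]
The discrepancy of a directed-cactus model with leak set $L$ equals
\[
|L|-\rho(L)+\Delta .
\]
Here $\rho(L)$ is the maximum number of vertex-disjoint paths that start at inputs or outputs and end at leaks, and $\Delta\ge0$ is the combinatorial quantity in Definition~\ref{def:Delta}. We have $\Delta=0$ unless some cycle has all of its vertices on every path from an input to an output.
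\end{theorem*}

On a single cycle, the equation $\rho(L)=|L|$ is the interlacing condition, and $\Delta$ accounts for the exceptional models. Cycles of length two are allowed, so the theorem also contains the classification by Bortner et al.~\cite{BGMSS} of bidirected trees with one input and one output. Our second result, Theorem~\ref{thm:cycle}, answers ({\bf Q3}). Table~\ref{tab} compares both results with the closest earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Graph & Inputs, outputs, leaks & What is determined & Reference\\
\midrule
bidirected tree & one input, one output & local identifiability & \cite{BGMSS}\\
directed cycle & any & local identifiability & \cite{Ahmed}\\
directed cycle & all in one compartment & identifiability degree & \cite{GMS}\\
directed cactus & any & local identifiability, discrepancy & Theorem~\ref{thm:main}\\
directed cycle & any & identifiable parameters, degree & Theorem~\ref{thm:cycle}\\
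\bottomrule
\end{tabular}
\medskip
\caption{Earlier and new classifications.}\label{tab}
\end{table}

The data of a cactus model consist, locally, of some path products and the spectra of some principal submatrices. The main difficulty is to find all dependencies among these data. We use diagonal entries and cycle products as coordinates, as in the work of Meshkat and Sullivant~\cite{MS} and of Bortner and Meshkat~\cite{BM}. We then study the Jacobian near a diagonal matrix, a familiar device in inverse eigenvalue problems (see, e.g.,~\cite{HS}). In our setting this limit can lose rank. We recover the lost rank by forcing suitably chosen pairs of eigenvalues to coincide.

Section~\ref{sec:background} collects background. Section~\ref{sec:cactus} states and proves the formula for cactus models, and Section~\ref{sec:cycle} contains the finer results on cycles. Open problems are listed in Section~\ref{sec:discussion}.

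\section{Background}\label{sec:background}

We recall models and identifiability (Section~\ref{sec:models}), and then record what we need about cacti (Section~\ref{sec:cacti}) and steady states (Section~\ref{sec:steady}).

\subsection{Linear compartmental models and identifiability}\label{sec:models}

A {\bf linear compartmental model} $\cM=(G,\In,\Out,L)$ consists of a directed graph $G=(V,E)$ with $n$ vertices and sets $\In,\Out,L\subseteq V$ of inputs, outputs, and leaks. We assume that $G$ is strongly connected and that $\In$ and $\Out$ are nonempty. The elements of $T:=\In\cup\Out$ are the {\bf terminals}.

Each edge $e$ has a parameter $k_e$, and each leak $\ell$ has a parameter $k_{0\ell}$. Let $d_v$ be the sum of the parameters leaving $v$, including $k_{0v}$ if $v\in L$. Define $M$ by $M_{vv}=d_v$ and $M_{v'v}=-k_e$ for each edge $e\colon v\to v'$, with all other entries zero. Thus $-M$ is the usual compartmental matrix, and the columns of $M$ indexed by $V\smallsetminus L$ sum to zero. The ODEs are $x'=-Mx+u$, where $u$ is supported on $\In$, and $x_o$ is observed for $o\in\Out$.

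The {\bf coefficient map} sends the parameters to the coefficients of the input-output equations. These are the coefficients of $\det(sI+M)$ and of the entries $\operatorname{adj}(sI+M)_{oi}$, for $i\in\In$ and $o\in\Out$. Let $\cK$ be the kernel of the Jacobian matrix of this map at a generic point. The {\bf discrepancy} is $\discrep(\cM):=\dim\cK$.

\begin{proposition}[\cite{MSE,OPT}]
A strongly connected model with at least one input is generically locally identifiable if and only if $\cK=0$.
\end{proposition}

Unless stated otherwise, the parameters are positive and generic. We write $\delta f$ for the derivative of $f$ along a tangent vector, $\ee_v$ for a standard basis vector, and $\one$ for the all-ones vector.

\subsection{Directed cacti}\label{sec:cacti}

Paths and cycles are directed and simple, and paths may have length zero. In set operations we identify them with their vertex sets.

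\begin{definition}
A {\bf (directed) cactus} is obtained from a directed cycle by repeatedly attaching a new directed cycle at exactly one existing vertex. All cycles have length at least two. If $u$ lies on a cycle $C$, the {\bf branch} $B(C,u)$ is the vertex set of the component containing $u$ after the edges of $C$ are deleted. Its {\bf root} is $u$, and its {\bf exit edge} is the edge of $C$ leaving $u$.
\end{definition}

From now on $G$ is a cactus. Let $c(S)$ be the number of cycles contained in $S\subseteq V$, so that $|E|=n-1+c(V)$. There is a unique path $P_{uv}$ from $u$ to $v$. Let $\kappa_{uv}$ be the product of the parameters on $P_{uv}$, and let $w_C$ be the product of the parameters on a cycle $C$. A cycle {\bf separates} $u$ and $v$ if they lie in different branches of it. Then $W_{uv}:=\kappa_{uv}\kappa_{vu}$ is the product of $w_C$ over the cycles separating $u$ and $v$.

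Relative to a base vertex $t$, the {\bf top} of a cycle $C$ is the vertex $u\in C$ with $t\in B(C,u)$. Every vertex other than $t$ is a non-top vertex of exactly one cycle. Two branches that avoid $t$ are nested or disjoint.

Let $\chi_S(s):=\det(sI+M_S)$, where $M_S$ is the principal submatrix on $S$. It is the sum, over all sets of vertex-disjoint cycles in $S$, of the product of $-w_C$ over these cycles and of $s+d_v$ over the uncovered vertices. In particular, it depends only on the $d_v$ and $w_C$. If $S$ is $V$ or a branch, $u,v\in S$, and $B=B(C,u)$ is a branch of the cactus on $S$, then
\begin{align}
\operatorname{adj}(sI+M_S)_{vu}&=\kappa_{uv}\,\chi_{S\smallsetminus P_{uv}},\label{eq:adj}\\
\chi_S\,\chi_{S-u-v}&=\chi_{S-u}\,\chi_{S-v}-W_{uv}\,\chi_{S\smallsetminus P_{uv}}\,\chi_{S\smallsetminus P_{vu}}\qquad(u\ne v),\label{eq:jacobi}\\
\chi_S&=\chi_B\,\chi_{S\smallsetminus B}-w_C\,\chi_{B-u}\,\chi_{S\smallsetminus(B\cup C)}.\label{eq:split}
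\end{align}
Equations \eqref{eq:adj} and \eqref{eq:split} come from expanding determinants. Equation \eqref{eq:jacobi} is Jacobi's identity for a $2\times2$ minor of the adjugate.

\subsection{Steady states and disjoint paths}\label{sec:steady}

For $J\subseteq V$, let $\rho(J)$ be the maximum number of vertex-disjoint paths from $T$ to $J$.

Assume in this subsection that $L\neq\varnothing$, and put $H:=M^{-1}$. The entry $H_{vu}>0$ is the expected time spent at $v$ by a particle that starts at $u$ and moves with the given rates. The probability that it ever reaches $v$ is $H_{vu}/H_{vv}$. Every walk from $u$ to $v$ visits all vertices of $P_{uv}$, so
\begin{equation}\label{eq:cut}
H_{vu}H_{tt}=H_{vt}H_{tu}\qquad\text{for }t\in P_{uv}.
\end{equation}
Let $\mathbb M$ be the space of all matrices supported on the diagonal and the edges of $G$. Define
\[
X(J):=\{x\in\R^V : x|_J=0\text{ and }Mx\text{ is supported on }T\}.
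\]

\begin{lemma}\label{lem:generic}
A generic matrix in $\mathbb M$ is diagonally conjugate to a generic matrix of the model. The submatrix $H_{J,T}$ has rank $\rho(J)$, and $\dim X(J)=|T|-\rho(J)$.
\end{lemma}

\begin{proof}
Let $M\in\mathbb M$ be generic, let $\ell\in L$, and let $D$ be the diagonal matrix formed from row $\ell$ of $M^{-1}$. All columns of $DMD^{-1}$ except column $\ell$ sum to zero. So the conjugates of the matrices of the model are Zariski dense in $\mathbb M$, which proves the first claim.

We may therefore compute the rank at a generic point of $\mathbb M$, where the claim is a known result on structured systems~\cite{vdW}. Briefly, the minor of $H$ with rows $J'$ and columns $T'$ is nonzero if and only if the minor of $M$ with rows $V\smallsetminus T'$ and columns $V\smallsetminus J'$ is nonzero. The latter has a nonzero term if and only if disjoint paths join $T'$ to $J'$. Finally, $X(J)\cong\ker H_{J,T}$.
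\end{proof}

\section{Identifiability of directed-cactus models}\label{sec:cactus}

In this section we compute the discrepancy of every cactus model. The answer depends on how the paths from inputs to outputs meet the cycles.

\begin{definition}
A {\bf route} is a path $P_{io}$ with $i\in\In$ and $o\in\Out$. An edge is {\bf idle} if it lies on no route. A cycle is {\bf swept} if every route contains all of its vertices. A branch $B(C,u)$ is {\bf visible} if some route meets $C$ but misses $u$.
\end{definition}

Suppose that there is a swept cycle, and fix one, $C_0$. The route $P_{io}$ enters $C_0$ at the vertex whose branch contains $i$, and it leaves at the vertex whose branch contains $o$. For all $i$ and $o$, the second vertex must be the predecessor of the first. Hence all routes have the same last vertex $r$ on $C_0$. Call the vertices of $B(C_0,r)$ {\bf downstream} and all others {\bf upstream}. Inputs are upstream and outputs are downstream. Visible branches avoid $r$, so any two of them are nested or disjoint.

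\begin{definition}\label{def:Delta}
If no cycle is swept, put $\Delta:=0$. Otherwise, call a vertex {\bf mute} if it lies in a visible branch that contains an input and no leak. A {\bf selection} is a set $\cA$, possibly empty, of pairwise disjoint visible branches. A vertex, cycle, or branch is {\bf frozen} if it is contained in a member of $\cA$. A vertex is {\bf active} if it is not mute and
\begin{itemize}
\item it is not frozen, or
\item it is the tail of an idle edge on a cycle that is not frozen.
\end{itemize}
Let $\Act$ be the set of active vertices; it contains $r$. Define
\[
\omega(\cA):=c(V)-\sum_{B\in\cA}c(B)-\sideset{}{'}\sum_{B}|B|,
\]
where the last sum is over the visible branches that are not properly contained in a member of $\cA$. Define
\[
\zeta(\cA):=\begin{cases}
\rho(L\cup\Act)-\rho(L)&\text{if some leak is upstream},\\
\min\{\rho(L\cup\Act)-\rho(L),\ \rho(\Act)-1\}&\text{otherwise}.
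\end{cases}
\]
Finally, put $\Delta:=\max\bigl\{0,\ \max_{\cA}\,(\omega(\cA)-\zeta(\cA))\bigr\}$.
\end{definition}

Informally, suppose that the frozen $d_v$ and $w_C$ are known. Then $\omega(\cA)$ counts the remaining $d_v$ and $w_C$, less the eigenvalues that constrain them. The number $\zeta(\cA)$ counts further constraints, which come from terminals that are not needed for the leaks. Mute vertices and the minimum in $\zeta$ correct for constraints that conservation of mass makes redundant.

\begin{theorem}[Discrepancy of cactus models]\label{thm:main}
Every directed-cactus model $\cM=(G,\In,\Out,L)$ satisfies
\[
\discrep(\cM)=|L|-\rho(L)+\Delta .
\]
In particular, $\cM$ is generically locally identifiable if and only if $\rho(L)=|L|$ and $\Delta=0$.
\end{theorem}

\begin{example}
Let $G$ consist of the triangles $1\to2\to3\to1$, $\,3\to4\to5\to3$, and $5\to6\to7\to5$. Take $\In=\{1,2\}$ and $\Out=\{7\}$. The last two triangles are swept, the only visible branch is $\{1\}$, and $\omega=2$ for both selections. If $L=\{1\}$, then $\zeta=3-1$, and the model is identifiable. If $L=\{2\}$ or $L=\varnothing$, then vertex $1$ is mute and $\zeta=1$, so the discrepancy is $1$. That removing a leak can destroy identifiability was first observed, for other graphs, by Gogishvili~\cite{Gog}.
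\end{example}

\begin{corollary}[One input and one output]\label{cor:siso}
A cactus model with $\In=\{i\}$ and $\Out=\{o\}$ is identifiable if and only if
\[
\rho(L)=|L|\qquad\text{and}\qquad |E|+\max\{|L|,1\}+\operatorname{dist}(i,o)\le 2n .
\]
\end{corollary}

\begin{proof}
Assume that $\rho(L)=|L|$, so that $|L|\le2$. The visible branches partition the $n-1-\operatorname{dist}(i,o)$ vertices off the route. If some cycle is swept, then $\zeta=2-\max\{|L|,1\}$ for every selection, and the largest value of $\omega$ is $\omega(\varnothing)=|E|-2n+2+\operatorname{dist}(i,o)$. So the inequality says that $\Delta=0$. If no cycle is swept, then relative to $i$ each cycle has a non-top vertex off the route. Hence $c(V)\le n-1-\operatorname{dist}(i,o)$, and the inequality holds.
\end{proof}

\begin{remark}
On a directed cycle, $\rho(L)=|L|$ says that there is a terminal after each leak and no later than the next leak. The cycle is swept only when $\In=\{i\}$ and $\Out=\{i-1\}$, and then Corollary~\ref{cor:siso} requires $|L|\le1$. This is the theorem of~\cite{Ahmed}. For a bidirected tree we have $|E|=2n-2$, and Corollary~\ref{cor:siso} is the theorem of~\cite{BGMSS}.
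\end{remark}

When there is a swept cycle, let $\cB$ consist of $V$ and the visible branches. The {\bf children} of $S\in\cB$ are the maximal members of $\cB$ properly contained in $S$; they are branches of the cactus on $S$. Given a selection, let $\cU$ be the set of members of $\cB$ that are not frozen.

\begin{corollary}
The discrepancy of a cactus model can be computed in deterministic polynomial time.
\end{corollary}

\begin{proof}
The sets $\cU$ are the nonempty upward closed subsets of $\cB$, and they form a lattice under union and intersection. On this lattice $\omega$ is modular: it is the sum over $S\in\cU$ of $c(S)-\sum_B(|B|+c(B))$, with $B$ running over the children of $S$. The map $\cU\mapsto\Act$ preserves unions, and $\rho$ is a matroid rank function. So $\rho(L\cup\Act)-\omega$ and $\rho(\Act)-\omega$ are submodular, and they can be minimized in polynomial time~\cite{GLS}. These two minima determine $\Delta$.
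\end{proof}

The proof of Theorem~\ref{thm:main} occupies the rest of this section. Subsections~\ref{sec:coeff} and~\ref{sec:weak} describe $\cK$ and settle the models with no swept cycle. For the other models with $L\neq\varnothing$, Subsection~\ref{sec:lower} proves the lower bound, and Subsections~\ref{sec:rank} and~\ref{sec:upper} prove the upper bound. Subsection~\ref{sec:noleak} treats $L=\varnothing$.

\subsection{Coefficient maps of cactus models}\label{sec:coeff}

\begin{lemma}\label{lem:kernel}
A tangent vector lies in $\cK$ if and only if $\delta\chi_V=0$, $\delta\chi_B=0$ for every visible branch $B$, and $\delta\kappa_{io}=0$ for every route $P_{io}$.
\end{lemma}

\begin{proof}
By \eqref{eq:adj}, a route $P=P_{io}$ contributes the polynomial $\kappa_{io}\chi_{V\smallsetminus P}$, whose leading coefficient is $\kappa_{io}$. The branches $B(C,u)$ with $C\cap P\neq\varnothing$ and $u\notin P$ partition $V\smallsetminus P$, and $\chi_{V\smallsetminus P}$ is the product of their polynomials $\chi_B$. These factors have nonzero roots and depend on disjoint sets of parameters, so their roots can be scaled independently. Hence they are generically coprime. The derivative of a product of coprime monic polynomials vanishes if and only if the derivative of each factor does.
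\end{proof}

Write $a_v:=\delta\log d_v$ and $z_C:=\delta\log w_C$. Let $Z_S$ be the vector space with coordinates $a_v$ for $v\in S$ and $z_C$ for $C\subseteq S$. Each $\delta\chi_J$ with $J\subseteq S$ is a linear function on $Z_S$. For $h\in\R^V$, let $D_h$ be the diagonal matrix with diagonal $h$.

\begin{lemma}\label{lem:gauge}
The kernel of the map $\cK\to Z_V$ has dimension $|L|-\rho(L)$. If $L\ne\varnothing$, then the map from the whole tangent space to $Z_V$ is onto, and its kernel has dimension $|L|-1$.
\end{lemma}

\begin{proof}
A variation $\delta M\in\mathbb M$ has $a=0$ and $z=0$ if and only if $\delta M=[D_h,M]$ for some $h$, which is unique up to an additive constant. This variation is tangent to the model if and only if $h^{\top}M$ is supported on $L$. If $L=\varnothing$, this forces $h$ to be constant. Otherwise it says that $h^\top=\beta^\top H$ with $\beta$ supported on $L$. This gives the dimension $|L|-1$, and surjectivity follows from $|E|+1=n+c(V)$.

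Next, $\delta\log\kappa_{io}=h_o-h_i$. So the variation lies in $\cK$ if and only if $h$ is constant on $T$. We normalize this constant to zero and apply Lemma~\ref{lem:generic}.
\end{proof}

\subsection{Weakly coupled cycles}\label{sec:weak}

Let $S$ be $V$ or a branch. Write $z(u,v):=\delta\log W_{uv}$, which is the sum of $z_C$ over the cycles separating $u$ and $v$. For $u\in B=B(C,u_0)$, put $z(u,B):=z_C+z(u,u_0)$. Taking differences along the branch shows that
\begin{equation}\label{eq:triangular}
z(u,B)=0\text{ for all }u\in B\quad\Longrightarrow\quad z_{C'}=0\text{ for every cycle $C'$ that meets }B .
\end{equation}

Consider a sequence of points $(d,w)$ for $S$, with all $w_C>0$, that tends to a point $(d^0,0)$. Say that $u$ is {\bf simple in} $J\subseteq S$ if $u\in J$ and $d^0_u\neq d^0_v$ for all $v\in J-u$. In this case $\chi_J$ has a simple root $-\lambda^J_u$ near $-d^0_u$. The function $\lambda_u^J$ is analytic near $(d^0,0)$ and equals $d_u$ when $w=0$.

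\begin{lemma}[Limits of tangent vectors]\label{lem:limit}
Suppose that vectors $(\delta d,z)$ at the points of the sequence converge to $(\overline{\delta d},\bar z)$. The hypotheses below are imposed at every point of the sequence.
\begin{enumerate}
\item If $u$ is simple in $J$ and $\delta\chi_J=0$, then $\overline{\delta d}_u=0$.
\item Let $B$ be a branch of $S$, let $u\in B$ be simple in $S$, and assume that $\delta\chi_S=\delta\chi_B=0$. If $\overline{\delta d}=0$, then $\bar z(u,B)=0$.
\item Let $u\neq v$ satisfy $d^0_u=d^0_v$, with $u$ simple in $S-v$. Assume that $\delta\chi_S=0$ and $\lambda_u^{S-v}=\lambda_v^{S-u}$. Then $\overline{\delta d}_u+\overline{\delta d}_v=0$. If $\overline{\delta d}=0$, then also $\bar z(u,v)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\delta w_C=w_Cz_C\to0$. So $\delta\lambda^J_u\to\overline{\delta d}_u$, which proves (1). For the same reason, if $\overline{\delta d}=0$, then $\delta U\to0$ for every function $U$ that is analytic near $(d^0,0)$. By a \emph{unit} we mean an analytic function of $(s,d,w)$ that is nonzero at $(-d^0_u,d^0,0)$.

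For (2), write $B=B(C,u_0)$. The polynomial $\chi_J$ is a unit whenever $u\notin J$, and $\chi_S$ is $s+\lambda^S_u$ times a unit. Set $s=-\lambda^B_u$, so that $\chi_B=0$. Then $\chi_{B-u_0}$ is $W_{uu_0}$ times a unit: this is trivial if $u=u_0$, and otherwise it follows from \eqref{eq:jacobi} for $B$. Now \eqref{eq:split} gives
\[
\lambda^S_u-\lambda^B_u=w_CW_{uu_0}U
\]
for a unit $U$. Applying $\delta$ gives $Uz(u,B)+\delta U=0$, and we pass to the limit.

For (3), put $\alpha:=\lambda^{S-v}_u$ and $\beta:=\lambda^{S-u}_v$. By \eqref{eq:jacobi}, the polynomial $\chi_S$ is a unit times
\[
F(s):=(s+\alpha)(s+\beta)-W_{uv}U(s),
\]
where $U$ is a unit. Fix a small complex disc around $-d^0_u$. Eventually $F$ has exactly two zeros in this disc, counted with multiplicity, and both tend to $-d_u^0$. Since $\delta\chi_S=0$, the function $\delta F$ is divisible by $F$ on the disc. As $\alpha=\beta$ at our points,
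\[
\delta F=(\delta\alpha+\delta\beta)(s+\alpha)-W_{uv}\Psi(s),\qquad\text{where }\Psi:=Uz(u,v)+\delta U .
\]
Let $\Psi_1$ be the polynomial of degree at most one that interpolates $\Psi$ at the two zeros of $F$. Divisibility gives
\[
(\delta\alpha+\delta\beta)(s+\alpha)=W_{uv}\Psi_1(s).
\]
The functions $\Psi$ converge uniformly on the disc, so $\Psi_1$ converges to the linear Taylor polynomial of their limit at $-d^0_u$. The coefficient of $s$ now shows that $\delta\alpha+\delta\beta\to0$. Setting $s=-\alpha$ shows that the limit of $\Psi$ vanishes at $-d_u^0$. These facts give the two claims.
\end{proof}

Such sequences exist within every model. Choose a base vertex $t\in S$, and call the edge of a cycle $C\subseteq S$ that leaves its top the {\bf entry edge} of $C$. A {\bf weak sequence based at $t$} is a sequence of generic positive parameter vectors in which the entry-edge parameters tend to $0$ and all others tend to generic positive values. Along it, $w\to0$ on $S$, the numbers $d^0_v$ are distinct, and $d^0_v>0$ for $v\ne t$. We also have $d^0_t>0$ if $t$ is a leak or the root of the branch $S$.

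Call a visible branch {\bf grazed} if some route meets it in its root only.

\begin{corollary}\label{cor:rigid}
Suppose that $(a,z)\in Z_V$ satisfies $\delta\chi_V=0$ and $\delta\chi_B=0$ for all visible $B$.
\begin{enumerate}
\item If no cycle is swept, then $(a,z)=0$.
\item If $S$ is a grazed branch, then $(a,z)$ projects to zero in $Z_S$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (1), put $S=V$. In both cases, every cycle in $S$ meets a visible branch $B$ that is a branch of the cactus on $S$. Suppose that $\delta\chi_S$ and these $\delta\chi_B$ had a common nonzero kernel in $Z_S$ at generic points. Choose unit vectors $(\delta d,z)$ in this kernel along a weak sequence, and pass to a convergent subsequence. The limit is zero by Lemma~\ref{lem:limit}(1),(2) and \eqref{eq:triangular}, which is a contradiction.
\end{proof}

Corollary~\ref{cor:rigid}(1) and Lemma~\ref{lem:gauge} prove Theorem~\ref{thm:main} when no cycle is swept. \emph{For the rest of Section~\ref{sec:cactus}, we assume that there is a swept cycle.}

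Except in weak sequences, tops are taken relative to $r$. For $v\neq r$, let $C(v)$ be the cycle on which $v$ is a non-top vertex, and put $B(v):=B(C(v),v)$. We write a cycle as $u_0\to u_1\to\dots\to u_m\to u_{m+1}=u_0$, with top $u_0$. The vertices {\bf below} it are those of $B(u_1)\cup\dots\cup B(u_m)$, and the cycle is called upstream or downstream according to these vertices. A route meets an upstream cycle, if at all, in a final segment $u_j\to\dots\to u_{m+1}$ with $j\geq1$. It meets a downstream cycle, if at all, in an initial segment $u_0\to\dots\to u_j$ with $j\le m$. In particular, every cycle has an idle edge.

\subsection{A lower bound on the discrepancy}\label{sec:lower}

Fix an input $i_0$, and let $x^0:=H\ee_{i_0}$ be the steady state that it produces when $L\neq\varnothing$.

\begin{proposition}\label{prop:lower}
If $L\ne\varnothing$, then $\discrep(\cM)\ge|L|-\rho(L)+\omega(\cA)-\zeta(\cA)$ for every selection $\cA$.
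\end{proposition}

\begin{proof}
Let $K\subseteq Z_V$ consist of the vectors whose frozen coordinates vanish and that satisfy $\delta\chi_S=0$ for all $S\in\cB$. The equations for frozen $S$ are automatic, so
\begin{equation}\label{eq:omega}
\dim K\ \ge\ n+c(V)-\sum_{B\in\cA}(|B|+c(B))-\sum_{S\in\cU}|S|\ =\ \omega(\cA).
\end{equation}
Choose one idle edge on each cycle. Lift each vector of $K$ to the variation $\delta M\in\mathbb M$ that changes only the diagonal and the chosen edges. This variation preserves all the quantities in Lemma~\ref{lem:kernel}, but it need not preserve the column sums.

Suppose that $\one^\top\delta M\,x=0$ for all $x\in X(L)$. By linear algebra there is a vector $h$ with $h|_T=0$ such that $\one^\top\delta M+h^\top M$ is supported on $L$. Then $\delta M+[D_h,M]$ is tangent to the model, lies in $\cK$, and has the same image in $Z_V$. By Lemma~\ref{lem:gauge}, it therefore suffices to show that the pairing $\one^\top\delta M\,x$ on $K\times X(L)$ has rank at most $\zeta(\cA)$.

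\smallskip
\noindent{\bf Claim 1:} If $x\in X(\Act)$, then $\one^\top\delta M\,x=0$.

If $v$ is neither active nor mute, then column $v$ of $\delta M$ is zero. So only mute columns contribute. The mute vertices are partitioned by the maximal leak-free visible branches that contain an input. Let $B=B(u)$ be one of these. Its exit edge lies on a route, so its contribution is $\one^\top\delta M_B\,x|_B$. If $B$ is frozen or grazed, then $\delta M_B=0$, by definition or by Corollary~\ref{cor:rigid}(2).

Otherwise $C(u)$ is not frozen, and its edge $u'\to u$ is idle. The vertex $u'$ is not mute. Indeed, a visible branch containing $u'$ either properly contains $B$, and so contains a leak, or it is the branch $B(C(u),u')$, which has no input because $u'\to u$ is idle. So $u'$ is active and $x_{u'}=0$. It follows that $x|_B$ is a combination of the vectors $M_B^{-1}\ee_i$ with $i\in\In\cap B$. As $B$ has no leak, we have $\one^\top M_B=k\,\ee_u^\top$, where $k$ is the parameter of the exit edge. Hence
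\[
\one^\top\delta M_B\,M_B^{-1}\ee_i=-k\,\delta(M_B^{-1})_{ui}
=-k\,\delta\!\left(\frac{\kappa_{iu}\,\chi_{B\smallsetminus P_{iu}}(0)}{\chi_B(0)}\right).
\]
This is zero, because $P_{iu}$ lies on a route and $\chi_{B\smallsetminus P_{iu}}$ is a product over visible branches. This proves Claim~1.

\smallskip
So the pairing factors through the space of restrictions $X(L)|_{\Act}$. This space has dimension $\rho(L\cup\Act)-\rho(L)$, and it is contained in $X(\varnothing)|_{\Act}$, which has dimension $\rho(\Act)$. We are done unless the two spaces are equal and no leak is upstream. In that case, some $x\in X(L)$ agrees on $\Act$ with the positive vector $x^0$. By Claim~1, the vectors $x$ and $x^0$ pair identically with $K$. The following claim therefore lowers the bound on the rank by one, as required.

\smallskip
\noindent{\bf Claim 2:} In this case, $\one^\top\delta M\,x^0=0$.

We have $\one^\top=\sum_{\ell\in L}k_{0\ell}\ee_\ell^\top H$. So $\one^\top\delta M\,x^0=-\sum_\ell k_{0\ell}\,\delta H_{\ell i_0}$, and we show that each $\delta H_{\ell i_0}$ vanishes. A leak $\ell$ is not mute, and it is not active, since $x_\ell=0\ne x^0_\ell$. So it lies in some downstream branch $B=B(u)\in\cA$.

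Suppose that no route meets $B$. Then the exit edge of $B$ is idle, so $u$ is active and $x_u\neq0$. Also, $B$ has no terminal, so \eqref{eq:cut} gives $x_\ell=x_uH_{\ell u}/H_{uu}\ne0$. This is a contradiction. Hence $P_{i_0u}$ is an initial segment of a route $P$.

Every edge of $P_{i_0\ell}$ thus lies on $P$ or inside $B$, and so $\delta\kappa_{i_0\ell}=0$. The factors of $\chi_{V\smallsetminus P_{i_0\ell}}$ are the polynomials $\chi_{B(v)}$ such that $P_{i_0\ell}$ meets $C(v)$ and misses $v$. If $v\in B$, then $B(v)$ is frozen. If $v\notin B$ and $v\notin P$, then $P$ shows that $B(v)$ is visible. If $v\notin B$ and $v\in P$, then $v$ comes after $u$ on $C(u)$, and a route showing that $B$ is visible does the same for $B(v)$. In all cases $\delta\chi_{B(v)}=0$. By \eqref{eq:adj}, we conclude that $\delta H_{\ell i_0}=0$.
\end{proof}

\subsection{Spectra impose conditions of maximal rank}\label{sec:rank}

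Fix $S\in\cB$. Its {\bf trunk} $R$ is the set of its vertices that lie in no child. A cycle is {\bf free} if it is contained in $R$. For $u\in S\smallsetminus R$, put $\psi_u(z):=z(u,B)$, where $B$ is the child containing $u$.

\begin{lemma}\label{lem:trunk}
Every route that meets $S$ contains $R$. The trunk contains at most one output.
\end{lemma}

\begin{proof}
A vertex of $S$ off a route $P$ lies in a visible branch disjoint from $P$. If $P$ meets $S$, then this branch does not contain $S$, so it is properly contained in $S$. This proves the first claim. If $R$ contained distinct outputs $o$ and $o'$, then each of $P_{i_0o}$ and $P_{i_0o'}$ would be a proper initial segment of the other.
\end{proof}

To {\bf rescale} a vertex $v$ is to multiply all parameters leaving $v$ by a common factor. Let $\sigma_v$ be the corresponding tangent vector. It has $a_v=1$, and $a_u=0$ for $u\neq v$.

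Let $N\subseteq Z_S$ be a subspace that depends rationally on the parameters. Call $N$ {\bf admissible} if it is unchanged when vertices of $R$ are rescaled, and $\delta\chi_B=0$ on $N$ for each child $B$. Let $N'$ be the subspace of $N$ on which $\delta\chi_S=0$. The next lemma bounds the generic dimension of $N'$ by making eigenvalues coincide.

\begin{lemma}[Resonance]\label{lem:resonance}
Let $N$ be admissible, and suppose that $N\to N^0$ in the Grassmannian along a weak sequence for $S$. Then $a_u=0$ on $N^0$ for all $u\in S\smallsetminus R$.

Let $I\subseteq S$ be a set of vertices $u$ such that $a_u=0$ on $N^0$. Let $u\mapsto v_u$ be an injection from $I$ to $R\smallsetminus I$, and assume that all $d_u^0$ and $d^0_{v_u}$ with $u\in I$ are positive. Then $\dim N'$ is at most the dimension of the subspace of $N^0$ defined by
\begin{equation}\label{eq:limit}
a_v=0\ \ (d_v^0>0),\qquad \psi_u(z)=0\ \ (u\in S\smallsetminus(R\cup I)),\qquad z(u,v_u)=0\ \ (u\in I).
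\end{equation}
\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{lem:limit}(1), applied to the children.

At each point of the sequence, we rescale the vertices $v_u$ by factors $\theta_u$ so that
\[
\lambda_u^{S-v_u}=\lambda_{v_u}^{S-u}\qquad\text{for all }u\in I .
\]
When $w=0$, these equations read $d_u=\theta_ud_{v_u}$ in terms of the unscaled values. By the implicit function theorem, they eventually have positive solutions with $\theta_u\to d^0_u/d^0_{v_u}$. In the limit of the rescaled sequence, the pairs $\{u,v_u\}$ are the only coincidences among the diagonal entries.

Rescaling does not change $N$. The matrix of $\delta\chi_S$ on $N$ is polynomial in the $\theta_u$, and it has its generic rank when all $\theta_u$ are near $1$. So its kernel at each rescaled point has at least the generic dimension $\dim N'$. After passing to a subsequence, we obtain a subspace of $N^0$ of dimension $\dim N'$ that consists of limits of vectors in these kernels.

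Apply Lemma~\ref{lem:limit} to such a limit. Part (1) gives $\overline{\delta d}_v=0$ for unpaired $v$. We have $\overline{\delta d}_u=0$ for $u\in I$ by hypothesis, and then $\overline{\delta d}_{v_u}=0$ by part (3). So $\overline{\delta d}=0$, and parts (2) and (3) give the remaining equations in \eqref{eq:limit}.
\end{proof}

We now show that the pairs can be chosen so that each one contributes a new equation.

\begin{lemma}[Choice of pairs]\label{lem:pairs}
Let $\Phi$ be a space of vectors $z$ supported on the free cycles. Let $u_1,\dots,u_q\in S$ be vertices on no free cycle, with $q\le\dim\Phi$. Then there are distinct vertices $v_1,\dots,v_q$ on free cycles such that the forms $z(u_j,v_j)$ are linearly independent on $\Phi$.

Suppose also that $b$ is an endpoint of a path containing all vertices of all free cycles.
\begin{enumerate}
\item If $q<\dim\Phi$, then we can choose all $v_j\neq b$, together with a further vertex $v_0\notin\{b,v_1,\dots,v_q\}$ on a free cycle, so that $z(b,v_0)$ and the forms $z(u_j,v_j)$ are independent on $\Phi$.
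\item If $\sum_Cz_C=0$ on $\Phi$, then we can choose all $v_j\ne b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Phi\neq0$. We choose the $v_j$ one at a time. Let $\Phi'$ be the subspace of $\Phi$ on which the forms chosen so far vanish. Call a cycle \emph{live} if $z_C$ is nonzero on $\Phi'$, and call the components of $S$ that remain after deleting the edges of the live cycles \emph{regions}. We maintain the property that every region contains a vertex that lies on a free cycle and has not been chosen. This holds at the start, since every region meets a live cycle.

Given $u_j$, pick a live cycle $C$ that meets the region of $u_j$, and pick a second region that meets $C$. Let $v_j$ be an unchosen vertex on a free cycle in the second region. The only live cycle separating $u_j$ and $v_j$ is $C$. So $z(u_j,v_j)=z_C$ on $\Phi'$, and this form is nonzero. Once it is imposed, $C$ is no longer live and the two regions merge. The property is preserved, because the region of $u_j$ keeps its unchosen vertex.

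The path with endpoint $b$ passes through the live cycles one after another, so the region of $b$ meets only one of them, say $C^*$. If there are at least two live cycles, then we can take the second region to be different from that of $b$. Indeed, we use a cycle $C\ne C^*$ if the region of $u_j$ meets one. Otherwise, we use $C^*$ and the region that joins $C^*$ to another live cycle.

Under the hypothesis of (1) or (2), there are at least two live cycles at each of the $q$ steps. For (1), we finish with one more step, taking $b$ in place of $u_j$.
\end{proof}

\begin{proposition}[Maximal rank]\label{prop:rank}
Assume that $L\ne\varnothing$. Let $N\subseteq Z_S$ be admissible, and suppose that it contains the image of $\sigma_v$ for every $v\in R\smallsetminus\Out$. Then
\[
\dim N'=\max\{0,\ \dim N-|S|\}.
\]
\end{proposition}

\begin{proof}
The equation $\delta\chi_S=0$ consists of $|S|$ linear conditions, so only the upper bound needs proof. Take a weak sequence based at the root of $S$, or at a leak if $S=V$. Then all $d^0_v$ are positive. Pass to a subsequence along which $N\to N^0$.

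By Lemma~\ref{lem:trunk}, the trunk contains at most one output $b$. Put $\varepsilon:=1$ if $b$ exists and $a_b=0$ on $N^0$, and put $\varepsilon:=0$ otherwise. The space $N^0$ contains the images of the given vectors $\sigma_v$, and $a_u=0$ on it for $u\notin R$. So its subspace $N_1$ defined by $a=0$ has dimension $\dim N-|R|+\varepsilon$.

Consider $\psi=(\psi_u)\colon N_1\to\R^{S\smallsetminus R}$. Let $\Phi$ be its kernel, let $f:=\dim\Phi$, and let $g$ be the dimension of its cokernel. Then
\[
f-g-\varepsilon=\dim N-|S| .
\]
By \eqref{eq:triangular}, the vectors in $\Phi$ are supported on the free cycles. If $f=0$, we apply Lemma~\ref{lem:resonance} with $I=\varnothing$.

Otherwise, let $q:=\min\{g,f-\varepsilon\}$. Choose distinct $u_1,\dots,u_q\in S\smallsetminus R$ such that the span of the $\ee_{u_j}$ meets the image of $\psi$ only in zero. Let $I$ consist of these vertices, together with $b$ if $\varepsilon=1$. Choose partners for the vertices of $I$ by Lemma~\ref{lem:pairs}. When $\varepsilon=1$, we use part (1) of that lemma, which applies because a route ending at $b$ contains $R$.

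A solution of \eqref{eq:limit} lies in $N_1$, and its image under $\psi$ lies in the span of the $\ee_{u_j}$. So it lies in $\Phi$, where it satisfies $q+\varepsilon$ independent equations. Lemma~\ref{lem:resonance} now gives $\dim N'\le f-q-\varepsilon=\max\{0,f-g-\varepsilon\}$.
\end{proof}

\subsection{An upper bound on the discrepancy}\label{sec:upper}

Assume that $L\neq\varnothing$. Call $S\in\cB$ {\bf rigid} if $\cK$ projects to zero in $Z_S$. If $V$ is rigid, then $\discrep(\cM)=|L|-\rho(L)$ by Lemma~\ref{lem:gauge}. So we assume that $V$ is not rigid, and we let $\cA$ be the selection of maximal rigid branches. By Corollary~\ref{cor:rigid}(2), \emph{every grazed branch is frozen}.

\begin{proposition}\label{prop:upper}
For this selection, $\discrep(\cM)\le|L|-\rho(L)+\omega(\cA)-\zeta(\cA)$.
\end{proposition}

\begin{proof}
We first remove the spectra from the problem. This leaves a question about linear relations among the differentials of the steady-state gains $H_{oi}$, which we answer in the remaining steps.

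\smallskip
\noindent{\bf Step 1: Reduction to the gains.}
Let $\mathcal T$ be the space of tangent vectors whose frozen coordinates $a_v$ and $z_C$ vanish. Let $\Gamma\subseteq\mathcal T$ be defined by $\delta H_{oi}=0$ for all $i\in\In$ and $o\in\Out$. Since $H_{oi}=\kappa_{io}\chi_{V\smallsetminus P_{io}}(0)/\chi_V(0)$, Lemma~\ref{lem:kernel} shows that $\cK$ is the subspace of $\Gamma$ on which $\delta\chi_S=0$ for all $S\in\cU$.

Rescaling $v$ by $\theta$ divides row $v$ of $H$ by $\theta$ and leaves the other rows unchanged. So, in logarithmic coordinates on the parameters, $\Gamma$ is unchanged by all rescalings. It also contains $\sigma_v$ whenever $v$ is neither frozen nor an output.

Impose the equations $\delta\chi_S=0$ on $\Gamma$ one set at a time, in order of increasing $|S|$. The sets that precede $S$ do not meet its trunk, and each child of $S$ precedes $S$ or is frozen. So the projection $N$ of the current space to $Z_S$ satisfies the hypotheses of Proposition~\ref{prop:rank}. Moreover, $N'\neq0$ because $S$ is not rigid. Hence the dimension drops by exactly $|S|$, and $\dim\cK=\dim\Gamma-\sum_{S\in\cU}|S|$.

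By \eqref{eq:cut}, we have $H_{oi}=H_{or}H_{ri}/H_{rr}$. So a combination $\sum y_{io}\,\delta\log H_{oi}$ depends only on the sums $y_i:=\sum_oy_{io}$ and $y_o:=\sum_iy_{io}$. These form an arbitrary vector $y\in\R^T$ with
\[
\sum_{i\in\In}y_i=\sum_{o\in\Out}y_o=:Y .
\]
Let $\mathcal Y$ be the space of those $y$ for which the combination vanishes on $\mathcal T$. Then $\dim\Gamma=\dim\mathcal T-(|T|-1)+\dim\mathcal Y$. Lemma~\ref{lem:gauge} and the equality in \eqref{eq:omega} give $\dim\mathcal T-\sum_{S\in\cU}|S|=|L|-1+\omega(\cA)$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\dim\mathcal Y\le|T|-\rho(L)-\zeta(\cA).
\end{equation}

\smallskip
\noindent{\bf Step 2: Multipliers.}
Let $y\in\mathcal Y$, and put $Q_{vv'}:=\sum y_{io}H_{vi}H_{ov'}/H_{oi}$. On $\mathbb M$ we have
\[
-\sum y_{io}\,\delta\log H_{oi}=\sum_{v,v'}Q_{vv'}\,\delta M_{v'v}.
\]
The subspace $\mathcal T\subseteq\mathbb M$ is cut out by the frozen coordinates and by the column sums outside $L$. So there is a vector $x$ with $x|_L=0$ such that this form differs from $\one^\top\delta M\,x$ by a combination of frozen coordinates. Taking $\delta M=[D_h,M]$ gives $Mx=\sum_iy_i\ee_i-\sum_oy_o\ee_o$. Hence $y\mapsto x$ embeds $\mathcal Y$ in $X(L)$. Comparing coefficients gives
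\begin{equation}\label{eq:coeffs}
x_v=Q_{vv}\ \text{ if $v$ is not frozen},\qquad x_v=Q_{vv'}\ \text{ if $v\to v'$ is an edge of a non-frozen cycle}.
\end{equation}

Let $\eta_v:=H_{rv}/H_{rr}$ be the probability of reaching $r$ from $v$. Put
\[
\varphi_v:=\sum_i\frac{y_i}{\eta_i}H_{vi},\qquad \gamma_v:=\sum_o\frac{y_o}{H_{or}}H_{ov}.
\]
By \eqref{eq:cut},
\begin{equation}\label{eq:Q}
Q_{vv'}=\varphi_v\,\eta_{v'}\ \text{ if $v'$ is upstream or $v'=r$},\qquad Q_{vv'}=H_{vr}\,\gamma_{v'}\ \text{ if $v$ is downstream}.
\end{equation}
We will use the following consequence.
\begin{itemize}
\item[$(*)$] Let $v$ be $r$ or a non-frozen upstream vertex. If $v$ is a leak, or if there is a leak below an upstream cycle with top $v$, then $\varphi_v=0$.
\end{itemize}
In the first case, $0=x_v=\varphi_v\eta_v$. In the second case, let $v\to v'$ be the first edge of the cycle. A particle at $v'$ can leak before it returns to $v$, so $\eta_{v'}<\eta_v$. But $\varphi_v\eta_v=x_v=\varphi_v\eta_{v'}$, which proves $(*)$.

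Since $\varphi_r=YH_{rr}$, it follows that \emph{$Y=0$ if some leak is upstream}. If no leak is upstream, then $\eta_v=1$ for all upstream $v$. In Steps 3 and 4 we prove that
\begin{equation}\label{eq:onAct}
x_v=Yx^0_v\qquad\text{for all }v\in\Act .
\end{equation}
Note that the top of a non-frozen cycle is not frozen. Also, if $v\ne r$ is active, then $C(v)$ is not frozen, its top is not mute, and either $v$ is not frozen or the edge of $C(v)$ leaving $v$ is idle.

\smallskip
\noindent{\bf Step 3: Downstream vertices.}
For downstream $v$ we have $Yx^0_v=Y\eta_{i_0}H_{vr}=YH_{vr}$. By \eqref{eq:coeffs} and \eqref{eq:Q}, it suffices to show that $\gamma=Y$ at all non-frozen downstream vertices and at the heads of all idle edges of non-frozen downstream cycles. We have $\gamma_r=Y$, and we work away from $r$.

Let $u_0\to\dots\to u_{m+1}=u_0$ be a non-frozen downstream cycle with $\gamma_{u_0}=Y$. Its idle edges are those leaving $u_p,\dots,u_m$, for some $p$. We show by descending induction that $\gamma_{u_j}=Y$ for $p<j\le m$. The branch $B(u_j)$ has no terminal, so $\gamma_{u_j}=\tau\gamma_{u_{j+1}}=\tau Y$, where $\tau$ is the probability of reaching $u_{j+1}$ from $u_j$. We are done if $Y=0$. If $Y\ne0$, then $x_{u_j}=H_{u_jr}\gamma_{u_{j+1}}\ne0$. By \eqref{eq:cut}, the vector $x$ is then nonzero throughout $B(u_j)$. So this branch has no leak, and $\tau=1$.

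Next, if $u_j$ is not frozen, then $\gamma_{u_j}=\gamma_{u_{j+1}}$ by \eqref{eq:coeffs} and \eqref{eq:Q}. This handles the non-frozen $u_j$ with $j\ge p$. Let $u_j$ be non-frozen with $0<j<p$. If $u_{j-1}$ were frozen, then $j\geq2$ and $B(u_{j-1})$ would be visible. Then $B(u_j)$ would be visible too, and it would be grazed and hence frozen. So none of $u_0,\dots,u_j$ is frozen, and $\gamma_{u_j}=\gamma_{u_0}=Y$.

\smallskip
\noindent{\bf Step 4: Upstream vertices.}
Put $\tilde\varphi:=\varphi-Yx^0$. Then $M\tilde\varphi$ is supported on $\In$, and $\tilde\varphi_r=0$. By \eqref{eq:coeffs} and \eqref{eq:Q}, it suffices to show that $\tilde\varphi$ vanishes at the active upstream vertices. By \eqref{eq:cut},
\begin{itemize}
\item[$(**)$] if every path from an input to $v$ passes through $u$, then $\tilde\varphi_v$ is a positive multiple of $\tilde\varphi_u$.
\end{itemize}
Let $C\colon u_0\to\dots\to u_{m+1}=u_0$ be a non-frozen upstream cycle whose top is not mute. We show that $\tilde\varphi$ vanishes at the tails of its idle edges and at those of its vertices that are neither frozen nor mute. We again work away from $r$. So we may assume that $\tilde\varphi_{u_0}=0$, and that the statement holds for $C(u_0)$ if $u_0\ne r$.

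Let $q\ge1$ be least such that $B(u_q)$ contains an input, with $q=m+1$ if there is no input below $C$. The idle edges of $C$ have tails $u_0,\dots,u_{q-1}$, and $\tilde\varphi$ vanishes at these by $(**)$. Now let $q\le j\le m$, with $u_j$ neither frozen nor mute. If $B(u_j)$ contains a leak, then $Y=0$, and $\tilde\varphi_{u_j}=\varphi_{u_j}=0$ by $(*)$.

Suppose that $B(u_j)$ has no leak. Then it is not visible: otherwise $u_j$ would be mute if $j=q$, and $B(u_j)$ would be grazed if $j>q$. So every route that meets $C$ contains $u_j$. This has the following consequences.
\begin{itemize}
\item The top $u_0$ is not an input, so $(M\tilde\varphi)_{u_0}=0$.
\item No input lies below another cycle with top $u_0$. So $\tilde\varphi$ vanishes on those cycles, by $(**)$.
\item If $u_0\ne r$, then the edge of $C(u_0)$ entering $u_0$ is idle. So $\tilde\varphi$ vanishes at its tail.
\item No input lies in $B(u_{j+1})\cup\dots\cup B(u_m)$.
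\end{itemize}
The first three statements give $\tilde\varphi_{u_m}=0$. The last one and $(**)$ then give $\tilde\varphi_{u_j}=0$. This completes the proof of \eqref{eq:onAct}.

\smallskip
\noindent{\bf Step 5: Counting.}
By \eqref{eq:onAct}, the vectors of $\mathcal Y$ with $Y=0$ embed in $X(L\cup\Act)$, which has dimension $|T|-\rho(L\cup\Act)$. This proves \eqref{eq:goal} if $Y$ vanishes on all of $\mathcal Y$.

Otherwise no leak is upstream, and \eqref{eq:onAct} shows that
\begin{equation}\label{eq:member}
(H\ee_{i_0})|_{\Act}\in X(L)|_{\Act}
\end{equation}
at generic points of the model. This condition is invariant under diagonal conjugation, so by Lemma~\ref{lem:generic} it holds for generic $M\in\mathbb M$. For a terminal $j$, the space $X(L)$ does not depend on the entry $d_j$, while
\[
\frac{\partial}{\partial d_j}H\ee_{i_0}=-H_{ji_0}\,H\ee_j .
\]
Differentiating \eqref{eq:member} thus gives $(H\ee_j)|_{\Act}\in X(L)|_{\Act}$ for every $j\in T$. So $X(L)|_{\Act}=X(\varnothing)|_{\Act}$, that is, $\rho(L\cup\Act)-\rho(L)=\rho(\Act)$. Hence $\zeta(\cA)=\rho(L\cup\Act)-\rho(L)-1$. Now \eqref{eq:goal} follows from $\dim\mathcal Y\le\dim X(L\cup\Act)+1$.
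\end{proof}

\subsection{Models without leaks}\label{sec:noleak}

\begin{proposition}\label{prop:noleak}
Let $\cM$ have no leaks, and let $\cM_r$ be obtained from it by adding a leak at $r$. Then $\discrep(\cM)=\discrep(\cM_r)$.
\end{proposition}

\begin{proof}
In $\cM_r$ we have $\chi_V(0)=k_{0r}\chi_{V-r}(0)$. So at $k_{0r}=0$ the kernel of the Jacobian of $\cM_r$ satisfies $\delta k_{0r}=0$, and it equals the kernel for $\cM$. Hence $\discrep(\cM_r)\le\discrep(\cM)$; compare the result on adding a leak in~\cite{GHMS}.

For the converse, take $S=V$. Its trunk $R$ is the intersection of all routes, and its free cycles are the swept cycles. Consider the tangent vectors of $\cM$ with $\delta\kappa_{io}=0$ for all routes and $\delta\chi_B=0$ for all visible branches. By Lemma~\ref{lem:gauge}, they map isomorphically onto a subspace $N\subseteq Z_V$. This subspace is admissible, and $\discrep(\cM)=\dim N'$. The defining equations do not involve $k_{0r}$, so $\discrep(\cM_r)\ge\dim N+1-n$. It remains to prove that
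\begin{equation}\label{eq:noleak}
\dim N'\le\max\{0,\ \dim N+1-n\}.
\end{equation}

Fix a route, and let $t$ be its first vertex on a swept cycle. Take a weak sequence based at $t$. The entry edge of each swept cycle lies on all routes; let $e^*$ be the one leaving $t$. Write $\xi_e:=\delta\log k_e$. After passing to a subsequence, we may assume that $N\to N^0$ and that the linear maps $\xi\mapsto(a,z)$ converge. In the limit, $a_v$ for $v\neq t$ is the value of $\xi$ on the unique non-entry edge leaving $v$. So these $a_v$, together with $z$, determine $\xi$.

For $v\in R\smallsetminus\Out$ with $v\neq t$, the vector $\xi=\sigma_v-\ee_{e^*}$ gives an element of $N$. Its limit has $a_v=1$, and $a_u=0$ for $u\neq v,t$. Define $b$ and $\varepsilon$ as in the proof of Proposition~\ref{prop:rank}; note that $b\neq t$. If $b$ lies on a swept cycle, then the edge $e$ of that cycle leaving $b$ is idle and is not an entry edge. In this case $\xi=\ee_e$ gives an element of $N^0$ with $a_b=1$. Hence, if $\varepsilon=1$, then $b$ lies on no free cycle.

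Let $N_1\subseteq N^0$ be defined by $a_v=0$ for all $v\ne t$. It has dimension $\dim N-|R|+1+\varepsilon$, and its vectors are determined by $z$. Define $\psi$, $\Phi$, $f$, and $g$ as before, so that $f-g-\varepsilon=\dim N+1-n$. For a vector in $\Phi$, the corresponding $\xi$ is supported on the entry edges of the swept cycles. So $\delta\kappa_{io}=0$ gives $\sum_Cz_C=0$ on $\Phi$.

Choose $u_1,\dots,u_g\notin R$ such that the $\ee_{u_j}$ span a complement to the image of $\psi$, and add $b$ to this list if $\varepsilon=1$. Let $I$ consist of $\min\{f,g+\varepsilon\}$ vertices from the list. Lemma~\ref{lem:pairs}(2), with endpoint $t$, provides partners different from $t$. As before, Lemma~\ref{lem:resonance} gives $\dim N'\le f-|I|$, which is \eqref{eq:noleak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Models with no swept cycle were treated in Subsection~\ref{sec:weak}. Suppose that there is a swept cycle. If $L\ne\varnothing$, the formula follows from Lemma~\ref{lem:gauge} and Propositions~\ref{prop:lower} and~\ref{prop:upper}. The leak sets $\varnothing$ and $\{r\}$ give the same mute vertices, and both give $|L|=\rho(L)$ and $\zeta(\cA)=\rho(\Act)-1$. So the case $L=\varnothing$ follows from Proposition~\ref{prop:noleak}.
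\end{proof}

\section{Global identifiability of directed-cycle models}\label{sec:cycle}

For a single cycle $1\to2\to\dots\to n\to1$ with $n\geq3$, we can describe the generic fiber of the coefficient map itself. A parameter is {\bf identifiable} if it takes finitely many values on a generic fiber. The {\bf identifiability degree} of an identifiable model is the number of complex points in a generic fiber. The model is {\bf generically globally identifiable} if this degree is $1$.

\subsection{Results}

A {\bf segment} is a set $\{j,j+1,\dots,j'-1\}$, taken mod $n$, where $j$ and $j'$ are consecutive terminals. If there is only one terminal, then the only segment is $V$. Two vertices are {\bf equivalent} if every route and every leak-free segment contains both of them or neither.

\begin{theorem}\label{thm:cycle}
Let $\cM$ be a directed-cycle model with $n\ge3$ compartments.
\begin{enumerate}
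\item If the cycle is swept, the output is a leak, and $|L|\ge2$, then no parameter is identifiable. In all other cases, a parameter leaving $v$ is unidentifiable if and only if $v$ is a leak whose segment contains another leak.
\item Suppose that $\cM$ is identifiable. If the cycle is not swept, then the identifiability degree is $\prod_J|J|!$, where $J$ runs over the equivalence classes. If the cycle is swept, then the degree is $(n-1)\cdot(n-1)!$ when $L\subseteq\Out$, and $n!$ otherwise.
\end{enumerate}
In particular, $\cM$ is generically globally identifiable if and only if the cycle is not swept, no segment contains two leaks, and no two distinct vertices are equivalent.
\end{theorem}

\begin{example}
For $\In=\Out=L=\{1\}$, the classes are $\{1\}$ and $\{2,\dots,n\}$. We recover the degree $(n-1)!$ found by Gross, Meshkat, and Shiu~\cite{GMS}. For $n=4$, $\In=\{1\}$, $\Out=\{2\}$, and $L=\{1,3\}$, the classes are $\{1,2\}$ and $\{3,4\}$, so the degree is $4$.
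\end{example}

\subsection{Proof of Theorem~\ref{thm:cycle}}

\begin{proof}
Write $k_v$ for the parameter of the edge leaving $v$, and put $w:=\prod_vk_v$. Then $\chi_V=\prod_v(s+d_v)-w$, and $\chi_J=\prod_{v\in J}(s+d_v)$ for $J\ne V$. The $d_v$ are algebraically independent.

\smallskip
\noindent{\bf Case 1: The cycle is not swept.}
We use primes for a second point of a generic fiber. Some route $P$ misses some vertex $v$. Since $\chi'_{V\smallsetminus P}=\chi_{V\smallsetminus P}$, the number $d_v$ occurs among the $d'_u$. Evaluating $\chi'_V=\chi_V$ at $-d_v$ gives $w'=w$. Hence $d'_u=d_{\pi(u)}$ for a permutation $\pi$, and $\pi$ preserves the vertex set of each route.

Since $w'=w\neq0$, there are nonzero numbers $h_u$ with $k'_u/k_u=h_{u+1}/h_u$ for all $u$ mod $n$. The products $\kappa_{io}$ are preserved if and only if $h$ is constant on $T$. Equivalently, the product of the $k_u$ over each segment is preserved. So the fiber is the disjoint union, over the permutations $\pi$ preserving all routes, of the solution sets of
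\[
k'_u=d_{\pi(u)}\ \ (u\notin L),\qquad k'_u+k'_{0u}=d_{\pi(u)}\ \ (u\in L),\qquad \prod_{u\in J}k'_u=\prod_{u\in J}k_u\ \ (J\text{ a segment}).
\]
These equations decouple over the segments. A leak-free segment has one solution if $\pi$ preserves it, and none otherwise. A segment with one leak has exactly one solution. In a segment with several leaks, each parameter leaving a leak takes infinitely many values, while the other parameters are determined by $\pi$. This proves (1) and (2) in Case~1.

\smallskip
\noindent{\bf Case 2: The cycle is swept.}
We may assume that $\In=\{1\}$ and $\Out=\{n\}$, so the segments are $\{1,\dots,n-1\}$ and $\{n\}$. The coefficients are $e_1,\dots,e_{n-1}$, $\,e_n-\kappa k_n$, and $\kappa:=k_1\cdots k_{n-1}$, where $e_j$ is the $j$th elementary symmetric polynomial in the $d_v$.

Suppose that $L\subseteq\{n\}$. Then $\kappa=d_1\cdots d_{n-1}$, and the coefficient $e_n-\kappa k_n=\kappa(d_n-k_n)$ determines the leak parameter, if there is one. The forms $e_1,\dots,e_{n-1},\kappa$ have no common zero other than the origin. By B\'ezout's theorem, the degree is $(n-1)!\cdot(n-1)$.

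Suppose that $L\ne\varnothing$ and $n\notin L$. Then $\kappa$ is algebraically independent of $d$, and $k_n=d_n$. The top-degree parts of $e_1,\dots,e_{n-1},e_n-\kappa d_n$ in $d$ have no common zero other than the origin. So there are $n!$ choices for $d'$, and generically all of their entries are nonzero. For each choice, the segment equations are solved as in Case~1. This gives (1), and it gives the degree $n!$ when $|L|=1$.

Finally, suppose that $n\in L$ and $|L|\geq2$. Now $d_1,\dots,d_n,\kappa,w$ are algebraically independent. By Lagrange interpolation, $\cK$ contains a vector with
\[
\delta\kappa=0,\qquad\delta w=1,\qquad \delta d_v=\prod_{u\ne v}(d_u-d_v)^{-1}.
\]
It has $\delta k_v\ne0$ for $v\notin L$, $\,\delta k_n=1/\kappa\ne0$, and $\delta k_{0n}=\delta d_n-1/\kappa\ne0$. If $\{1,\dots,n-1\}$ contains several leaks, then the parameters leaving them are unidentifiable as in Case~1. If it contains a single leak $\ell$, then $\delta k_\ell=-k_\ell\sum_{v\ne\ell,n}\delta d_v/d_v$. This sum is nonzero, since it has a pole along $d_v=0$ for each $v\neq\ell,n$. Also $\delta k_{0\ell}=\delta d_\ell-\delta k_\ell\ne0$, because $k_\ell$ is independent of $d$. So no parameter is identifiable.
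\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} splits the discrepancy of a cactus model into two parts. The term $|L|-\rho(L)$ counts the diagonal changes of variables that preserve the model. The term $\Delta$ counts the deformations that change the diagonal entries or cycle products, and these occur only when some cycle is swept. For a single cycle we have $\Delta\le1$. For a chain of cycles that are all swept by one route, $\Delta$ grows linearly with the number of cycles.

Two problems are not settled here. The first is to extend Theorem~\ref{thm:cycle} to all cacti, by finding the identifiable parameters and the identifiability degree. The second is to allow several paths between two vertices, as in a bidirected cycle. The factorization behind Lemma~\ref{lem:kernel} fails for such graphs, so a replacement for visible branches would be needed.

\begin{thebibliography}{99}

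\bibitem{Ahmed} S.~Ahmed, N.~Crepeau, P.~R. Dessauer Jr., A.~Edozie, O.~Garcia-Lopez, T.~Grimsley, J.~Lopez Garcia, V.~Neri, and A.~Shiu. Identifiability of directed-cycle and catenary linear compartmental models. arXiv:2412.05283.

\bibitem{BGMSS} C.~Bortner, E.~Gross, N.~Meshkat, A.~Shiu, and S.~Sullivant. Identifiability of linear compartmental tree models and a general formula for input-output equations. \emph{Adv. Appl. Math.} 146 (2023).

\bibitem{BM} C.~Bortner and N.~Meshkat. Identifiable paths and cycles in linear compartmental models. \emph{Bull. Math. Biol.} 84 (2022).

\bibitem{GGMS} L.~D. Garcia Puente, E.~Gross, N.~Meshkat, and A.~Shiu. Adding inputs and outputs to achieve parameter identifiability in linear compartmental models. arXiv:2612.44083.

\bibitem{GOS} S.~Gerberding, N.~Obatake, and A.~Shiu. Identifiability of linear compartmental models: the effect of moving inputs, outputs, and leaks. \emph{Linear Multilinear Algebra} 70 (2022).

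\bibitem{Gog} N.~Gogishvili. Database for identifiability properties of linear compartmental models. arXiv:2406.16132.

\bibitem{GHMS} E.~Gross, H.~Harrington, N.~Meshkat, and A.~Shiu. Linear compartmental models: input-output equations and operations that preserve identifiability. \emph{SIAM J. Appl. Math.} 79 (2019).

\bibitem{GMS} E.~Gross, N.~Meshkat, and A.~Shiu. Identifiability of linear compartmental models: the singular locus. \emph{Adv. Appl. Math.} 133 (2022).

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. The ellipsoid method and its consequences in combinatorial optimization. \emph{Combinatorica} 1 (1981).

\bibitem{HS} K.~Hassani Monfared and B.~L. Shader. Construction of matrices with a given graph and prescribed interlaced spectral data. \emph{Linear Algebra Appl.} 438 (2013).

\bibitem{survey} N.~Meshkat and A.~Shiu. Structural identifiability of compartmental models: recent progress and future directions. arXiv:2507.04496.

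\bibitem{MS} N.~Meshkat and S.~Sullivant. Identifiable reparametrizations of linear compartment models. \emph{J. Symbolic Comput.} 63 (2014).

\bibitem{MSE} N.~Meshkat, S.~Sullivant, and M.~Eisenberg. Identifiability results for several classes of linear compartment models. \emph{Bull. Math. Biol.} 77 (2015).

\bibitem{OPT} A.~Ovchinnikov, G.~Pogudin, and P.~Thompson. Input-output equations and identifiability of linear ODE models. \emph{IEEE Trans. Automat. Control} 68 (2023).

\bibitem{vdW} J.~W. van der Woude. A graph-theoretic characterization for the rank of the transfer matrix of a structured system. \emph{Math. Control Signals Systems} 4 (1991), 33--40.

\end{thebibliography}

\end{document}
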